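\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\hi}{\hat{\imath}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\pr}{pr}

\title[Aubry--Mather sets without the twist condition]{On the existence and abundance of Aubry--Mather sets without the twist condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a topological Aubry--Mather theorem for irrational rotation numbers on the annulus. For a pseudo-Anosov map, each irrational in the interior of the rotation interval is carried by a Denjoy minimal set which is a Hausdorff limit of topologically monotone periodic orbits. The analogous sets for the $k$-fold cover contain a $(k-1)$-dimensional disk. Up to semiconjugacy these sets are present in every annulus homeomorphism with a rotational horseshoe whose rotation interval surrounds the given number. For an area-preserving homeomorphism they are present unless an invariant essential continuum has that rotation number. This extends Mather's theorem on disks of Denjoy minimal sets to maps with no twist and no smoothness. The main tool is a family of circle maps with flat spots, obtained by slitting the annulus along unstable separatrices.
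\end{abstract}

\maketitle

\section{Introduction}

The simplest motion with a given rotation number is rigid rotation. A basic problem of rotation theory is to find a copy of this motion inside a complicated system, for each number in its rotation set.

The model answer concerns area-preserving twist maps of the annulus. By the Aubry--Mather Theorem \cite{AL,M1}, rationals are represented by well-ordered periodic orbits, and irrationals by invariant circles or Denjoy minimal sets. The latter can be found in limits of the former \cite{K}. Mather \cite{M2} proved much more when the invariant circle is absent: for every $k$ there is then a $(k-1)$-dimensional disk of Denjoy minimal sets which have the given rotation number and are well ordered in the $k$-fold cover. Boyland \cite{B4} obtained such disks for a class of bimodal circle maps, together with on the order of $q^{k-1}$ periodic analogs for nearby rationals $p/q$.

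Without twist the angular order of an orbit means little, and its braid takes over. A periodic orbit is \emph{monotone} if, relative to the orbit, the map is isotopic to a conjugate of a rigid rotation. Every rational in the rotation set of an annulus homeomorphism is represented by a monotone periodic orbit (\cite{B1}; see also \cite{L1}, and \cite{P} for the torus). Much less has been known about irrationals. A Hausdorff limit of monotone orbits has no evident structure, because the isotopies that straighten the orbits can become arbitrarily complicated as the period grows. This paper supplies the irrational case, along with Mather's disks.

Call a periodic orbit \emph{$k$-fold monotone} if it lifts to a monotone orbit in the $k$-fold cover. A \emph{$k$-fold Aubry--Mather set} is a Denjoy minimal set which moves around the $k$-fold cover as a rigid rotation does, and which is a Hausdorff limit of $k$-fold monotone periodic orbits (Definition~\ref{AM}). These sets are uniquely ergodic, and we topologize them by the weak topology on their measures.

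\begin{theorem}\label{main1}
Let $\phi$ be an annulus homeomorphism which is pseudo-Anosov relative to a finite set. Assume $\alpha\in\Int\rho(\phi)$ is irrational and $k\geq1$.
\begin{enumerate}[(a)]
\item There is a $(k-1)$-dimensional disk of $k$-fold Aubry--Mather sets with rotation number $\alpha$.
\item There are $c,\epsilon>0$ so that for each $p/q$ in lowest terms with $|p/q-\alpha|<\epsilon$, there are at least $cq^{k-1}$ distinct $k$-fold monotone periodic orbits with rotation number $p/q$.
\end{enumerate}
\end{theorem}

The number $\alpha$ need not lie between the rotation numbers of the two boundary circles.

Say that a homeomorphism is \emph{chaotic across $\alpha$} if some recurrent point with rotation number strictly on one side of $\alpha$ is a limit of recurrent points with rotation numbers strictly on the other side. This holds whenever $\alpha$ is interior to the rotation interval of a rotational horseshoe (Remark~\ref{horseshoe}).

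\begin{theorem}\label{main2}
Let $f$ be a homeomorphism of the closed annulus which is isotopic to the identity and chaotic across the irrational $\alpha$, and let $k\geq1$.
\begin{enumerate}[(a)]
\item There is a family of pairwise disjoint compact invariant sets, indexed by a $(k-1)$-dimensional disk, each of which is semiconjugate to a Denjoy minimal set and is a Hausdorff limit of $k$-fold monotone periodic orbits. The lifted orbits in these sets stay a uniformly bounded distance from rigid rotation by $\alpha$.
\item The conclusion of Theorem~\ref{main1}(b) holds for $f$.
\end{enumerate}
\end{theorem}

The third result is Mather's alternative, with an invariant continuum in the role of the invariant circle.

\begin{theorem}\label{main3}
Let $f$ be a homeomorphism of the closed annulus which is isotopic to the identity and preserves a probability measure of full support. For each irrational $\alpha\in\Int\rho(f)$ at least one of the following holds.
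\begin{enumerate}[(a)]
\item There is an invariant essential continuum all of whose points have rotation number $\alpha$.
\item The conclusions of Theorem~\ref{main2} hold for every $k$.
\end{enumerate}
\end{theorem}

Here is the idea behind Theorem~\ref{main1}. For a circle endomorphism one finds ordered sets by cutting off the graph to get a monotone map with flat spots, and then varying the height of the cut \cite{CGT,B4}. We carry out a version of this on the annulus. Slit the annulus along unstable separatrices of the lower boundary. The stable arcs that leave the slits and are homotopically nontrivial form a circle, and $\phi$ induces a map of this circle with flat spots. Its rotation number depends continuously on the length of the slits. For short slits it is the rotation number of the boundary. After a change of cross section of the suspension flow, it can be made to reach an end of the rotation interval, so it passes through $\alpha$. Each point of the resulting minimal set is tied to the boundary by a path, and these paths prove monotonicity. The disks come from moving the ends of the address intervals, as in the Hedlund--Morse construction of \cite{B4}.

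The closest earlier work on irrational rotation numbers is as follows. Handel \cite{H2} realized all but a discrete set of rotation numbers by compact invariant sets. In the area-preserving case Le Calvez \cite{L2} realized all of them for diffeomorphisms, in his study of unlinked invariant sets, and Conejeros and Tal \cite{CT} did so for homeomorphisms. These results do not describe the dynamics on the sets. Denjoy minimal sets, and disks of them, have been found in horseshoes \cite{HH,B2,Ar}, but the symbolic dynamics of a general horseshoe does not determine how its orbits are braided. Criteria for the existence of rotational horseshoes are given in \cite{LT2,PT}. Our circle maps are relatives of the outside maps of unimodal maps used in \cite{BCH}. We rely on Fried's theory of cross sections, on the isotopy stability of pseudo-Anosov dynamics, and on the forcing theory of Le Calvez and Tal.

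Two questions are left open. Theorem~\ref{main2}(a) gives extensions of Denjoy minimal sets; does enough smoothness give true Denjoy minimal sets? Second, the exponent $k-1$ is the exact one for the circle maps of \cite{B4}; for which pseudo-Anosov maps is the number of $k$-fold monotone orbits polynomial in $q$?

\section{Preliminaries}

\subsection{The annulus, its covers and rotation numbers}
Let $A=S^1\times[0,1]$. Its universal cover is the strip $\tA=\R\times[0,1]$, with first coordinate $\pr$ and deck transformation $T$. All homeomorphisms of $A$ are isotopic to the identity, and isotopies need not fix the boundary pointwise. A homeomorphism $f$ comes with a preferred lift $F$. The rotation number of a point is $\rho(x)=\lim\pr(F^n\tilde x)/n$ when the limit exists, and $\rho(f)$ is the set of these numbers. \emph{Recurrent} means recurrent in both time directions. A continuum is \emph{essential} if it meets every arc joining the boundary circles, or equivalently, if its full lift has no compact component.

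The $k$-fold cover is $A_k=\tA/T^k$, and $F$ induces $f_k:A_k\to A_k$. Put
\[
\cG=\langle F,T\rangle,\qquad \cG_k=\langle F,T^k\rangle .
\]
Orbits of $f_k$ correspond to orbits of $\cG_k$ in $\tA$. The \emph{slope} of $F^qT^{-p}$, for $q>0$, is $p/q$.

We use three standard facts about continuous nondecreasing maps $H:\R\to\R$ with $H(x+1)=H(x)+1$. Such a map has a single rotation number. This number is continuous in $H$. If it is an irrational $\alpha$, there is a continuous nondecreasing $h$ with $h(x+1)=h(x)+1$ and $h\circ H=h+\alpha$.

\subsection{Pseudo-Anosov maps}
Let $\phi:A\to A$ be pseudo-Anosov relative to a finite set of marked points \cite{FLP}. Collapsing the lower and upper boundary circles to marked points $o$ and $\infty$ gives a sphere $S$, and we regard $A$ as the blow-up of $S$ at these points. Give $S$ the flat metric in which unstable leaves are horizontal and stable leaves are vertical. Thus $\phi$ multiplies horizontal lengths by $\lambda>1$ and vertical lengths by $1/\lambda$. Marked points are counted among the singular points, all of which are periodic.

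Every half-leaf that does not end at a singular point is dense, and no leaf joins two periodic points. A point on a stable (unstable) separatrix of a periodic point has a rational forward (backward) rotation number. The rotation number $\rho_-$ of the lower boundary is rational. The set $\rho(\phi)$ is a closed interval whose endpoints are attained by cycles of a Markov partition \cite{F,H2}.

\subsection{Monotone periodic orbits}
A periodic orbit $O\subset\Int A$ is monotone exactly when the isotopy class of the map relative to $O$ has finite order \cite{B1}. We detect this with one path. Let $\tilde O\subset\tA$ be the full lift of a periodic orbit $O$ of $f_k$. A \emph{tether} is a path from the lower boundary to a point of $\tilde O$ which otherwise misses $\tilde O$. It need not be simple. Homotopies of tethers may slide the initial point along the boundary.

\begin{lemma}\label{tether}
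If $g\ell$ is homotopic to $\ell$ for some tether $\ell$ and some $g\in\cG_k\setminus\{1\}$, then $O$ is monotone.
\end{lemma}

\begin{proof}
Give $\Int A_k\setminus O$ a complete hyperbolic metric of finite area. The class of $\ell$ is periodic under $f_k$, so its iterates are represented by finitely many geodesics. These join the lower cusp to every point of $O$. Hence each region of their complement is a disk, or a disk punctured at the upper cusp. A mapping class which preserves such a filling family has finite order.
\end{proof}

\subsection{Hull functions}
We borrow a term from Aubry--Mather theory. A \emph{hull function of type $(\omega,k)$} is a right-continuous map $y:\R\to\Int\tA$, with left limits in $\Int\tA$, such that
\[
y(\theta+\omega)=Fy(\theta),\qquad y(\theta+k)=T^ky(\theta).
\]
It satisfies $\pr y(\theta)=\theta+O(1)$. The closure of its image is the set of all one-sided limits $y(\theta\pm)$.

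\begin{lemma}\label{hull}
Let $y$ be a hull function for the pseudo-Anosov map $\phi$ with $\omega$ irrational.
\begin{enumerate}[(a)]
\item If $y(\theta\pm)$ and $y(\theta'\pm)$ lie on one vertical segment for some choice of signs, then $\theta=\theta'$.
\item The function $y$ is discontinuous, and $\Cl(y(\R))$ projects to a Denjoy minimal set of $\phi_k$. This set determines $y$ up to a translation of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $a=\theta'-\theta$. Since $y$ has only countably many discontinuities, there is an $\eta$ so that $y$ is continuous on $\eta+a\Z$. Given $j$, choose $n\to\infty$ and integers $m$ with $\theta+n\omega+mk\to\eta+ja$. Vertical segments are contracted, so $y(\eta+ja)=y(\eta+(j+1)a)$. This holds for all $j$, and so $a=0$.

By (a), the projection of $\Cl(y(\R))$ is the circle $\R/k\Z$ with the discontinuity points of $y$ doubled, and $\phi_k$ acts on it by the rotation. It contains no periodic point, hence no singular point, so $\phi_k$ is expansive on it. Thus some points are doubled, and the set is a Denjoy minimal set. The difference of two semiconjugacies to the rotation is a continuous invariant function, and so it is constant.
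\end{proof}

\begin{definition}\label{AM}
A \emph{$k$-fold Aubry--Mather set} with rotation number $\alpha$ is a Denjoy minimal set in $A$ which is the projection of $\Cl(y(\R))$ for a hull function of type $(\alpha,k)$, and is a Hausdorff limit of $k$-fold monotone periodic orbits.
\end{definition}

\noindent\textbf{Standing assumption:} In Sections~\ref{slits}--\ref{sets}, $\phi$ is pseudo-Anosov and $F$ is its preferred lift.

\section{Circle maps from slits}\label{slits}

\subsection{The construction}
Fix a finite invariant set $R\subset S$ with $\infty\in R$ and $o\notin R$. Let $W^1$ be the union of the initial segments, of some fixed length, of all unstable separatrices of points of $R$. Fix one unstable separatrix of $o$, let $u_t$ be its initial segment of length $t>0$, and put
\[
W^0=\bigcup_{n\geq0}\phi^{-n}(u_t),\qquad W=W^0\cup W^1 .
\]
This is a finite union of horizontal slits, and $W\subset\phi(W)$.

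A \emph{foot} of $W$ is a point of $W^0$ together with one of the two sides of its slit. When the strip is cut along the lifts of $W^0$, the lifted feet lie along its lower edge, and this orders them linearly. The \emph{arc} of a foot is the vertical segment which leaves on the chosen side and stops at its first return to $W$. With finitely many exceptions the arc exists, avoids the singular points, the points of $R$ and the tips of slits, and varies continuously with the foot. We ignore finite sets of feet in what follows.

An arc is \emph{trivial} if it ends on $W^0$ and cuts off from the slit annulus a disk containing no point of $R$. Let $E(W)$ be the set of feet whose arcs are nontrivial. It is a finite union of intervals, and it is nonempty because leaves pass from $W^0$ to $W^1$. The same definitions apply to $W'=\phi(W)$, and $E(W')=\phi(E(W))$.

The larger system $W'$ divides the arc of $x\in E(W)$ into subarcs. Let $J(x)\in E(W')$ be the foot of the first subarc that is nontrivial.

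\begin{lemma}\label{order}
The map $J$ is well defined, and on lifted feet it is strictly increasing.
\end{lemma}

\begin{proof}
Let $\Omega$ be the universal cover of $A\setminus(R\cap\Int A)$, and fix a lift $\partial_0$ of the lower boundary. Let $V$ and $V'$ be the unions of $\partial_0$ with the lifted slits of $W$ and $W'$, respectively, that are attached to it. An arc of $W$ is trivial exactly when its lift starting on $V$ ends on $V$, and likewise for $W'$.

For $x\in E(W)$, the lifted arc therefore has a first point $e(x)$ which lies on a lifted slit of $W'$ not belonging to $V'$. The foot $J(x)$ is at the last point of $V'$ before $e(x)$. So $J$ is defined.

Cut $\Omega$ along all lifted slits of $W'$ other than those in $V'$. The result is a simply connected surface with the points $e(x)$ on its boundary. Two such points are ordered by joining them to $\partial_0$ with disjoint arcs, and the order does not depend on the arcs. Cutting further along $V$ or along $V'$ does not change it. For $x_1\neq x_2$ the vertical segments from $x_i$ to $e(x_i)$ are disjoint and meet $V$ only at $x_i$. Thus the $x_i$ are ordered like the $e(x_i)$. The subsegments from $J(x_i)$ to $e(x_i)$ meet $V'$ only at $J(x_i)$, so the $J(x_i)$ have this same order.
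\end{proof}

Place the lifted intervals of $E(W)$ end to end, and rescale horizontal length so that $E(W)$ has length one. This identifies them with $\R$, and $T$ acts as $x\mapsto x+1$. The foot with coordinate $x$ has $\pr=x+O(1)$. Since $J$ is an increasing piecewise isometry, the map $B=F^{-1}\circ J$ has the form
\begin{equation}\label{B}
B(x)=x/\lambda+b(x),\qquad B(x+1)=B(x)+1,
\end{equation}
with $b$ a nondecreasing step function. Filling in the jumps and inverting gives a continuous nondecreasing map $H_t$ with $H_t\circ B=\mathrm{id}$. It has finitely many flat spots per period, and slope $\lambda$ elsewhere. Let $r(t)$ be its rotation number.

\subsection{Dependence on the length of the slits}

\begin{lemma}\label{cont}
The function $r$ is continuous, and $r(t)=\rho_-$ for small $t$.
\end{lemma}

\begin{proof}
Let $t_n\to t$. For almost every foot at parameter $t$, its arc, the subdivision of this arc, and the triviality of the arc and its subarcs are the same at $t_n$ as at $t$ once $n$ is large. Take the origin of the coordinate at a fixed point of the lower edge. By dominated convergence, the coordinates of the foot and of its $B$-image at $t_n$ converge to those at $t$. Thus for a dense set of $x$ the point $(B(x),x)$ of the graph of $H_t$ is a limit of points on the graphs of $H_{t_n}$. The maps are monotone and $H_t$ is continuous, so $H_{t_n}\to H_t$ uniformly.

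Each stable separatrix of $o$ crosses $W^1$ and never returns to $o$. For small $t$, a vertical leaving $\phi(W^0)$ follows one of these separatrices, and reaches $W^1$ before it returns to $\phi(W^0)$. Then all arcs are nontrivial, $J$ is the inclusion, and $B=F^{-1}$ on feet. So $r(t)=\rho_-$.
\end{proof}

\section{Reaching the end of the rotation interval}\label{end}

Fix $k$ and an irrational $\alpha\in\Int\rho(\phi)$. We want to arrange that $r$ takes the value $\alpha$. After replacing $T$ by $T^{-1}$ if necessary,
\[
\rho_-<\alpha<\max\rho(\phi)=p_+/q_+ ,
\]
with the fraction in lowest terms. Put $G=F^{q_+}T^{-p_+}$, and define $m:\cG\to\Z$ by $m(F^qT^{-p})=qp_+-pq_+$. This homomorphism is onto, has kernel $\langle G\rangle$, and is nonnegative on elements with slope in $\rho(\phi)$.

\subsection{A first heteroclinic point}
The next argument is a variant of the proof that boundary leaves of a basic set are periodic \cite{NP}.

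\begin{lemma}\label{first}
There are an initial segment $u\subset\tA$ of a lifted unstable separatrix of $o$, with tip $w$, and a lifted stable separatrix $s\ni w$ of a periodic point $P\neq o$, with these properties.
\begin{enumerate}[(a)]
\item The stabilizer of $s$ in $\cG$ is generated by $g_1=G^d$ for some $d\geq1$.
\item If $m(g)\leq0$ and $gu$ meets $s$, then $g\in\langle g_1\rangle$ and $gu\cap s=\{gw\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD_0$ consist of the lifts to $\Int\tA$ of the rectangles of a Markov partition, with $o$ and $\infty$ deleted from their boundaries. Let $\cD_n=F^{-n}\cD_0$. For $D\in\cD_n$ and $D'\in\cD_{n+1}$, draw an arrow $D\to D'$ for each component of $\Int D\cap\Int D'$. An \emph{itinerary} of a point is a bi-infinite path all of whose arrows contain the point in their closures. An infinite path starting at $D$ determines a full vertical of $D$, and it extends backward to an itinerary of each point of that vertical.

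The group $\cG$ acts freely on this graph with finite quotient. If there is a path from $D$ to $g^{-1}D$, then the slope of $g$ is in $\rho(\phi)$, and so $m(g)\geq0$. A finite graph with integer weights and no negative cycle has a potential. Hence there is an integer function $L$ on the rectangles which does not decrease along arrows and satisfies $L(g^{-1}D)=L(D)+m(g)$.

Let $K_l$ be the set of points having an itinerary on which $L\leq l$. These sets are closed in $\Int\tA$, they increase with $l$, and
\begin{equation}\label{K}
gK_l=K_{l-m(g)} .
\end{equation}
A cycle of slope $p_+/q_+$ shows that some $K_l$ contains a vertical segment. Fix a lifted unstable separatrix $U$ of $o$. Its projection is dense, so by \eqref{K} it meets some $K_l$. Fix this $l$.

The ray $U$ is invariant under an element $g_0$ of slope $\rho_-$, and $m(g_0)>0$. A compact fundamental segment $U_0$ for $g_0$ misses $K_{l'}$ when $l'$ is very negative. By \eqref{K}, $g_0^{-j}U_0$ misses $K_l$ for all large $j$. So an initial segment of $U$ misses $K_l$, and $U$ has a first point $w$ in $K_l$. Let $u$ be the initial segment ending at $w$.

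Take an itinerary $(D_n)$ of $w$ with $D_n\in\cD_n$ and $L\leq l$. Let $K_l(D_n)\subset K_l$ be the closed union of the verticals of $D_n$ determined by paths with $L\leq l$. For large $n$ the horizontal of $D_n$ through $w$ lies in $U$. By the choice of $w$, the vertical $I_n$ through $w$ is one of the two outermost verticals of $K_l(D_n)$. The sequence $L(D_n)$ is eventually constant, and the rectangles with a given value of $L$ form finitely many $\langle G\rangle$-orbits. So there are $n<n'$ and a positive power of $G$ which takes $I_{n'}$ to $I_n\subset I_{n'}$. It follows that $w$ lies on a lifted stable separatrix $s$ of a periodic point $P$, and that a power of $G$ preserves $s$. Here $P=\infty$ is allowed, while $P\neq o$ since $\rho_-<p_+/q_+$. This gives (a).

A segment of $s$ ending at $P$ lies in $I_n\subset K_l$, and $GK_l=K_l$, so $s\subset K_l$. If $m(g)\leq0$ then $g^{-1}s\subset K_l$, so $u\cap g^{-1}s\subset\{w\}$. If this intersection is nonempty, then $s$ and $g^{-1}s$ share a point and are equal. This gives (b).
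\end{proof}

Let $\sigma$ be the compact segment of $s$ from $w$ to the lift of $P$ at its end.

\subsection{Changing the cross section}\label{change}
The group $\cG$ is the fundamental group of the mapping torus of $\phi$, and $\tA$ is the orbit space of the lifted suspension flow. In these terms Fried's theorems (\cite{F} and \cite[Expos\'e 14]{FLP}) say the following. Suppose $\xi:\cG\to\Z$ is onto, and is positive on the elements whose slopes are the endpoints of $\rho(\phi)$. Let $T'$ generate $\ker\xi$, and let $\xi(F')=1$. Then $\tA/T'$ is a closed annulus, namely the cross section dual to $\xi$. On it $F'$ induces a pseudo-Anosov map, the return map, with the same lifted stable and unstable foliations as $\phi$.

\begin{lemma}\label{basis}
One can choose $\xi$, $F'$ and $T'$ as above so that $\xi(G)=1$, $\cG_k=\langle F',T'^k\rangle$, and
\begin{equation}\label{primary}
\xi(g)\leq d\ \text{ and }\ gu\cap\sigma\neq\emptyset\quad\text{imply}\quad g\in\{1,g_1\}.
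\end{equation}
\end{lemma}

\begin{proof}
Choose $T_1$ with $m(T_1)=1$, so that $G$ and $T_1$ form a basis of $\cG$. Put $\xi(G)=1$ and $\xi(T_1)=N$. For any fixed $g$ with $m(g)>0$ we have $\xi(g)\to\infty$ as $N\to\infty$. So Fried's condition holds for large $N$.

Suppose $gu$ meets $\sigma$. If $m(g)\leq0$, Lemma~\ref{first} gives $g=g_1^n$ with $n\geq0$, and \eqref{primary} holds. Otherwise write $g=G^nT^jg'$, where $j\geq0$ and $g'$ belongs to a fixed finite set with $1\leq m(g')\leq q_+$. We claim $n$ is bounded below. If $n<0$, then $T^jg'u$ meets $G^{|n|}\sigma$, which lies in the compact set $\bigcup_{0\leq i<d}G^i\sigma$. This leaves finitely many $j$. As $|n|\to\infty$ the segments $G^{|n|}\sigma$ shrink to finitely many periodic points, none of which is on $T^jg'u$. This proves the claim. Hence $\xi(g)=n+j\xi(T)+\xi(g')>d$ for all such $g$ once $N$ is large.

The kernel of $\xi$ is generated by $T'=T_1G^{-N}$. Since $T_1$ and $G$ generate the cyclic group $\cG/\cG_k$, the element $T'$ generates it for all $N$ in some residue class modulo $k$. Take a large $N$ in that class, and choose $F'=GT'^j$ in $\cG_k$.
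\end{proof}

Define $\tau_\omega:\cG\to\R$ by $\tau_\omega(T)=1$ and $\tau_\omega(F)=\omega$. Replacing $T'$ by its inverse if necessary, we have $\tau_\alpha(T')>0$. For $\omega$ near $\alpha$ put
\[
\omega'=\tau_\omega(F')/\tau_\omega(T').
\]
This is the rotation number in the new basis which corresponds to $\omega$. We have $\tau_\alpha(g_0)>0>\tau_\alpha(g_1)$, and $\xi$ is positive on $g_0$ and $g_1$. So $\alpha'$ lies strictly between the new rotation numbers of the lower boundary and of $P$.

\medskip
\noindent\textbf{Standing assumption:} Until Section~\ref{proof1} we work with the new annulus and its pseudo-Anosov map, and we drop the primes from $F'$, $T'$ and $\alpha'$.

\subsection{The rotation number of the long slit}
In the construction of Section~\ref{slits}, let $R$ consist of $\infty$ and the orbit of $P$. Make $W^1$ so short that $\phi^d(W^1)$ meets the projection of $\sigma$ only at $P$. Use the separatrix containing $u$, and let $t_0$ be the length of $u$.

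\begin{proposition}\label{reach}
We have $r(t_0)=\rho(P)$. Consequently $r(t)=\alpha$ for some $t$.
\end{proposition}

\begin{proof}
We first show that the segment $[w,g_1w]\subset\sigma$ is trivial. The element $g_1$ has no fixed point on the lower boundary, and $u\cap s=\{w\}$. So $u$, $[w,g_1w]$ and $g_1u$ form a simple arc, which cuts off a disk $\Delta$ from the strip. The disks $\Delta$ and $g_1\Delta$ meet the lower boundary in adjacent intervals and share the side $g_1u$. The remaining side $[g_1w,g_1^2w]\cup g_1^2u$ of $g_1\Delta$ meets $\partial\Delta$ only at $g_1w$, and it ends outside $\Delta$. Therefore the two disks have disjoint interiors, and $g_1$ has no fixed point in $\Int\Delta$. But $g_1$ fixes every lift of every point of $R\cap\Int A$. So $\Delta$ contains none of these lifts, as required.

At $t=t_0$ the full lift of $\phi^n(W^0)$ is the union of the $gu$ with $\xi(g)\leq n$. Let $x$ be a foot on $u$ near $w$, on the side facing $P$. Its arc runs beside $\sigma$ and ends on $W^1$ near $P$. By \eqref{primary} the interior of this arc misses $\phi^n(W)$ for $n<d$. It meets $\phi^d(W)$ exactly once, on $g_1u$, because $g_1u$ and $u$ approach $s$ from the same side. The first of the two subarcs is parallel to $[w,g_1w]$, so it is trivial, and the second is not.

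Write $g_1=F^dT^{-p}$, so that $\rho(P)=p/d$. We have shown that $B^d(x)=T^{-p}x'$, where $x'$ is a foot of the same kind as $x$ and is closer to $w$. Iterating gives $B^{dn}(x)=-np+O(1)$, and so $r(t_0)=p/d$. The last assertion follows from Lemma~\ref{cont}.
\end{proof}

\section{The Aubry--Mather sets}\label{sets}

\subsection{The hull function of the circle map}
Fix $t$ with $r(t)=\alpha$, and let $h$ be the semiconjugacy from $H_t$ to translation by $\alpha$. Divide $\R$ periodically into consecutive closed intervals $e_i$, $i\in\Z$, so that the arcs of the feet in $\Int e_i$ sweep out an embedded open rectangle containing no singular point and no tip of $\phi(W)$. We also require $b$ to have a constant value $b_i$ there. Let $\chi_i(x,v)\in\tA$ be the point at height $v$ on the arc with foot $x\in e_i$. The foot $J(x)$ is at a constant height $d_i\geq0$. If $x\in e_i$ and $B(x)\in e_{i'}$, the definition of $B$ gives
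\begin{equation}\label{chart}
F\chi_{i'}(x/\lambda+b_i,\,v)=\chi_i(x,\,d_i+v/\lambda).
\end{equation}

Write $h(e_i)=[c_i,c_{i+1}]$, which may be a point, and let $C=\{c_i\}$. The \emph{address} $i(\theta)$ is the index with $\theta\in[c_i,c_{i+1})$. Call $\theta$ \emph{generic} if $\theta\notin C+\alpha\Z$. Define
\begin{equation}\label{series}
x(\theta)=\sum_{n\geq0}\lambda^{-n}b_{i(\theta+(n+1)\alpha)},\qquad
v(\theta)=\sum_{n\geq0}\lambda^{-n}d_{i(\theta-n\alpha)},
\end{equation}
and $z(\theta)=\chi_{i(\theta)}(x(\theta),v(\theta))$. The first series is the familiar one for contracted rotations; see for example \cite{LN}.

For generic $\theta$, the contraction $B$ maps $h^{-1}(\theta+\alpha)$ into $h^{-1}(\theta)$, and $x(\theta)$ is the intersection of the nested sets $B^nh^{-1}(\theta+n\alpha)$. Taking limits, $x(\theta\pm)\in h^{-1}(\theta)$ for every $\theta$. In particular $x$ is strictly increasing. For generic $\theta$ let $I(\theta)$ be the arc of the foot $x(\theta)$. Then $FI(\theta)\subset I(\theta+\alpha)$, and $z(\theta)$ is the intersection of the nested segments $F^nI(\theta-n\alpha)$.

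The same inclusion holds for the one-sided limits $I(\theta\pm)$. So every point of these segments, apart possibly from $o$ and $\infty$, has rotation number $\alpha$. Such a segment cannot contain a periodic point, since it would then meet a stable separatrix. Thus all the segments consist of regular points. It follows that $z$ is a hull function of type $(\alpha,1)$. It also follows, by compactness, that the charts extend as local isometries to uniform neighborhoods of these segments, and that \eqref{chart} remains valid there for $i=i(\theta)$ and $i'=i(\theta-\alpha)$.

Let $Z=\Cl(z(\R))$. Its backward rotation number is also irrational. So its projection lies at a positive distance from every compact piece of the unstable separatrices of $o$ and $R$.

\subsection{Moving the address intervals}
Choose representatives $a_1,\dots,a_\nu\in C$ for the classes of $C$ modulo $\alpha\Z+\Z$. By Lemma~\ref{hull}, $z$ is discontinuous along one of these classes, say that of $a_1$. Take $\omega$ near $\alpha$ and a small vector $\delta=(\delta_{l,j})$, with $1\leq l\leq\nu$ and $j\in\Z/k\Z$. Move each point $c=a_l+j+n\alpha$ to
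\[
\hat c=a_l+j+n\omega+\delta_{l,j}.
\]
For consecutive points $c<c'$ of $C$, put $\hi(\theta)=i(c)$ on $[\hat c,\hat c')$. Define $\hat x$ and $\hat v$ by \eqref{series} with $\hi$ and $\omega$ in place of $i$ and $\alpha$, and let
\[
y(\theta)=y_{\omega,\delta}(\theta)=\chi_{\hi(\theta)}(\hat x(\theta),\hat v(\theta)).
\]

To see that this makes sense, let $C_N=C+\{n\alpha:|n|\leq N\}$. Given $N$, the map $c\mapsto\hat c$ is increasing on $C_N$ when $(\omega,\delta)$ is close to $(\alpha,0)$. Let $\psi$ be the piecewise linear homeomorphism of $\R$ with $\psi(\hat c)=c$ for $c\in C_N$. It commutes with translation by $k$, and
\begin{equation}\label{guide}
\hi(\theta+n\omega)=i(\psi(\theta)+n\alpha)\qquad\text{for }|n|\leq N.
\end{equation}
We let $N\to\infty$ as $(\omega,\delta)\to(\alpha,0)$. Then $(\hat x,\hat v)(\theta)-(x,v)(\psi(\theta))\to0$ uniformly. So for parameters near $(\alpha,0)$ the point $y(\theta)$ is defined, regular, and uniformly close to $z(\psi(\theta))$. By \eqref{chart}, $y$ is a hull function of type $(\omega,k)$.

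The compact sets $Z_j=\Cl\,z([a_1+j,a_1+j+1))$ satisfy $TZ_j=Z_{j+1}$. They are pairwise disjoint, by Lemma~\ref{hull}(a) and the choice of $a_1$. The set of $\theta$ for which $y(\theta)$ is near $Z_j$ is a half-open interval of length
\begin{equation}\label{skew}
\gamma_j=1+\delta_{1,j+1}-\delta_{1,j}.
\end{equation}
Following \cite{B4}, we call $\gamma=(\gamma_j)_{j\in\Z/k\Z}$ the \emph{skewness}. It takes all values near $(1,\dots,1)$ with $\sum\gamma_j=k$.

\subsection{Monotonicity}
For rational $\omega$ let $\Theta=\omega\Z+k\Z$. Then $y(\Theta)$ is the full lift of a periodic orbit of $\phi_k$. For $\theta\in\Theta$, let $\ell_\theta$ be the path which runs from the lower boundary along an unstable separatrix to $\chi_{\hi(\theta)}(\hat x(\theta),0)$, and then vertically to $y(\theta)$.

\begin{proposition}\label{mono}
If $\omega$ is rational and $(\omega,\delta)$ is close enough to $(\alpha,0)$, then $y$ is injective on $\Theta$, each $\ell_\theta$ is a tether for $y(\Theta)$, and $F\ell_{\theta-\omega}$ is homotopic to $\ell_\theta$.
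\end{proposition}

\begin{proof}
We deform $y(\Theta)$ into $Z$. For $\theta\in\Theta$ choose a generic $\theta^*$ slightly to the right of $\psi(\theta)$, so that $\theta\mapsto\theta^*$ is increasing, commutes with translation by $k$, and satisfies \eqref{guide} in place of $\psi$. For $\kappa\in[0,1]$, let $y_\kappa(\theta)$ be the point with coordinates
\[
(1-\kappa)(\hat x,\hat v)(\theta)+\kappa(x,v)(\theta^*)
\]
in the chart $\hi(\theta)$. Let $V_\kappa(\theta)$ be the vertical segment in this chart from height $0$ to $y_\kappa(\theta)$.

We claim that $y_\kappa(\theta')\notin V_\kappa(\theta)$ when $\theta'\neq\theta$. First note that $\hat x$ is strictly increasing on $\Theta$. Indeed, each term of its series is nondecreasing. Also $b_{\hi}$ differs on some pair of consecutive points of $\Theta$, and a positive multiple of $\omega$ carries any consecutive pair to that one modulo $k$.

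If the claim fails, there are counterexamples with $(\omega,\delta)\to(\alpha,0)$. After translating and passing to a subsequence, $\theta^*\to\eta$ and $\theta'^*\to\eta'$, each from one side. The limits $z(\eta\pm)$ and $z(\eta'\pm)$ lie on one vertical segment, so $\eta=\eta'$ by Lemma~\ref{hull}. Fix $n$ so large that $\eta+n\alpha\notin C$, and that $\lambda^{-n}$ times the height of any rectangle is less than half the distance from $Z$ to the lift of $W$. Far along the sequence, \eqref{chart} shows that $F^ny_\kappa(\theta)$ has coordinates
\[
(1-\kappa)(\hat x,\hat v)(\theta+n\omega)+\kappa(x,v)(\theta^*+n\alpha)
\]
in the chart $i(\eta+n\alpha)$, and the same holds for $\theta'$. Both points are near $Z$ and lie in the open rectangle of this chart. They are joined by a vertical segment too short to reach $W$, so their horizontal coordinates agree. This is impossible since $\hat x$ and $x$ are strictly increasing. The claim follows.

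The horizontal parts of our paths lie in fixed compact pieces of the separatrices, and so they stay away from all the points $y_\kappa(\theta)$. With $\kappa=0$ the claim therefore gives the first two assertions.

Fix $\theta$ and put $i=\hi(\theta)$. Let $L_\kappa$ be the path which runs from the boundary along a separatrix to the bottom of $V_\kappa(\theta)$, goes up to height $d_i$, and returns to the boundary along the separatrix it meets there. By \eqref{chart}, $\ell_\theta$ and $F\ell_{\theta-\omega}$ share the segment above height $d_i$ and differ by $L_0$. So we must show that $L_0$ is homotopic into the boundary in $\tA\setminus y_0(\Theta)$. By the claim, the points $y_\kappa(\theta')$ remain distinct and $L_\kappa$ always avoids them. By isotopy extension in $A_k$, it suffices to treat $\kappa=1$.

The vertical part of $L_1$ is the part of the arc of $x(\theta^*)$ which precedes $J(x(\theta^*))$. It is a concatenation of trivial arcs of $\phi(W)$, and each of these cuts off a disk. Such a disk misses $R$, and hence misses $\phi(W^1)$, so every arc of $\phi(W)$ in it is trivial. Each generic point $z(\theta'^*)$ lies inside the nontrivial arc $FI(\theta'^*-\alpha)$. So these points avoid the disks. We can now push $L_1$ across the disks into $\phi(W^0)$, and from there into the boundary.
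\end{proof}

Since $T^k\ell_\theta=\ell_{\theta+k}$, the stabilizer of $y(\theta)$ in $\cG_k$ preserves the class of $\ell_\theta$. Thus the hypothesis of Lemma~\ref{tether} holds.

\begin{lemma}\label{limit}
For small $\delta$, the set $\Cl(y_{\alpha,\delta}(\R))$ is, modulo $T^k$, a Hausdorff limit of periodic orbits from Proposition~\ref{mono}.
\end{lemma}

\begin{proof}
Some of the finitely many points $a_l+j+\delta_{l,j}$ of $\R/k\Z$ may differ by multiples of $\alpha$. Take rationals $\omega_n\to\alpha$, and choose $\delta^n\to\delta$ so that these points differ by the same multiples of $\omega_n$. To do so, keep one point in each class fixed and solve for the others. Given $N$, for large $n$ the points $\hat c$ with $c\in C_N$ have the same order and the same coincidences at $(\omega_n,\delta^n)$ as at $(\alpha,\delta)$. Each interval between them contains a point of $\omega_n\Z+k\Z$. So the same address blocks of length $2N+1$ occur in both sets, and the lemma follows from the series for $\hat x$ and $\hat v$.
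\end{proof}

\subsection{Proof of Theorem~\ref{main1}}\label{proof1}
We restore the primes. Let $y$ be one of the hull functions just constructed, of type $(\omega',k)$ for the basis $F',T'$. Since $\cG_k=\langle F',T'^k\rangle$,
\[
y\bigl(\theta+\tau_\omega(g)/\tau_\omega(T')\bigr)=gy(\theta)\qquad\text{for all }g\in\cG_k .
\]
So $\theta\mapsto y(\theta/\tau_\omega(T'))$ is a hull function of type $(\omega,k)$ for $F,T$. The hypothesis of Lemma~\ref{tether} involves only the action of $\cG_k$ on the strip. Hence for rational $\omega$ we obtain $k$-fold monotone periodic orbits of the original map $\phi$. The convergence in Lemma~\ref{limit} also takes place in the strip, and so it carries over.

For (a), let $\omega=\alpha$. Set $\delta_{1,0}=0$ and $\delta_{l,j}=0$ for $l\neq1$, so that $\delta$ is determined by $\gamma$. Let $\gamma$ range over a small closed $(k-1)$-dimensional ball on which $\gamma_0>\gamma_j$ for all $j\neq0$. By Lemma~\ref{hull}(b), the minimal set in $A_k$ determines its skewness. The deck group $\cG/\cG_k$ is generated by $T'$, which shifts the skewness cyclically. Therefore all of these minimal sets and their deck translates are distinct, and so they are disjoint. They project injectively to distinct Denjoy minimal sets in $A$, which are $k$-fold Aubry--Mather sets by Lemma~\ref{limit}. The invariant measure is the image of normalized Lebesgue measure under the hull function. For fixed $\delta$ and all but countably many $\theta$, the value $y(\theta)$ is continuous at $\delta$. So the measure depends continuously and injectively on $\gamma$, which proves (a).

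For (b), let $\omega=p/q$. The spacing of $\Theta$ is $\Delta\theta=\gcd(p,k)/(q\,\tau_\omega(T'))=O(1/q)$. Choose $\gamma$ with every $\gamma_j$ a multiple of $\Delta\theta$. By \eqref{skew}, the set $y(\Theta)$ has exactly $\gamma_j/\Delta\theta$ points near $Z_j$, so different choices give different orbits in $A_k$. When $p/q$ is near $\alpha$, there are at least a constant times $q^{k-1}$ choices in a fixed neighborhood of $(1,\dots,1)$. At most $k$ of them project to the same orbit in $A$. \qed

\medskip
All the sets and orbits constructed here lie in a single compact set of regular points.

\section{Isotopy stability}

Let $f$ be any homeomorphism of $A$, and let $Q\subset\Int A$ be a finite invariant set. Suppose that the Thurston--Nielsen form $\Phi$ of $f$ relative to $Q$ has a pseudo-Anosov component $\Sigma$ which separates the boundary circles. Such components are ordered from bottom to top, so $\Sigma$ is invariant. Collapsing the complementary regions to marked points gives a pseudo-Anosov map $\phi$ of a sphere $S$ as in Section~2, with a preferred lift induced by $F$.

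\begin{definition}
A number is a \emph{pseudo-Anosov value} of $f$ if it lies in $\Int\rho(\phi)$ for some such $Q$ and $\Sigma$.
\end{definition}

\begin{proposition}\label{stable}
The conclusions of Theorem~\ref{main2} hold for every irrational pseudo-Anosov value $\alpha$.
\end{proposition}

\begin{proof}
Let $S^\circ$ be $S$ without its marked points. The cover of $M=\Int A\setminus Q$ corresponding to $\pi_1(\Sigma)$ is homeomorphic to $S^\circ$, and we write it as $\varpi:S^\circ\to M$. The map $f$ lifts to a homeomorphism $f'$ of $S^\circ$ which is isotopic to $\phi$, and $f'$ extends to $S$.

Lift the isotopy to the universal cover of $S^\circ$, completed in the flat metric. A point $x$ \emph{shadows} $z$ if they have lifts whose full orbits, under the lifts of $f'$ and $\phi$, stay a bounded distance apart. We use two known results.
\begin{enumerate}[(i)]
\item (\cite{H1}; see also \cite{H2,B3}.) The set of $x\in S$ which shadow some point is compact. The shadowed point $\pi(x)$ is unique. The map $\pi$ is a continuous semiconjugacy which fixes the marked points and has a continuous equivariant lift.
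\item (\cite{AF,Ha,B3}.) Each periodic orbit of regular points of $\phi$ is unremovable. Thus $f$ has a periodic orbit with the same period, rotation number and braid type, and this orbit lifts to an $f'$-orbit which shadows the given one.
\end{enumerate}
Being $k$-fold monotone depends only on the braid type, so (ii) gives $k$-fold monotone orbits of $f$.

Let $Z_0\subset S^\circ$ be a compact invariant set containing everything constructed for Theorem~\ref{main1}, and put $Y_0=\pi^{-1}(Z_0)$. It is a compact subset of $S^\circ$. We check that $\varpi$ is injective on $Y_0$. Give $M$ a hyperbolic metric in which $\Sigma$ has geodesic boundary. If $x\neq x'$ in $Y_0$ have the same image, then a lifted $f$-orbit in the hyperbolic plane stays a bounded distance from the successive images of two different lifts of $\Sigma$. It therefore stays a bounded distance from the images of a boundary geodesic of the first lift which separates the two. This says that $x$ shadows a marked point, a contradiction. So distinct periodic orbits of $\phi$ give distinct ones of $f$, which proves (b).

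Let $Z$ be one of the $k$-fold Aubry--Mather sets of $\phi$. Take the periodic orbits converging to it, and a Hausdorff limit $Y\subset Y_0$ of a subsequence of the corresponding $f'$-orbits. Then $\pi(Y)=Z$. Thus $\varpi(Y)$ is semiconjugate to $Z$ and is a limit of $k$-fold monotone orbits, and different $Z$ give disjoint sets. Finally, the difference between the lifted angular coordinates of $\varpi(x)$ and $\pi(x)$ is a continuous function on $Y_0$, so it is bounded. The hull functions satisfy $\pr y(\theta)=\theta+O(1)$ uniformly, and this gives the last assertion of (a).
\end{proof}

\begin{remark}
Suppose $f$ has an orbit of period $q$ and rotation number $p/q$, in lowest terms, which is not monotone. By \cite{B1}, its class is pseudo-Anosov, with a rotation interval containing the Farey interval of $p/q$. So this one orbit forces the conclusions of Theorem~\ref{main2} at every irrational in that interval.
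\end{remark}

\section{Finding pseudo-Anosov values}

\subsection{Transverse trajectories}\label{setup}
Suppose $x$ is a recurrent point of $f$ with $\rho(x)<\alpha$. The case $\rho(x)>\alpha$ is symmetric. Choose $p/q\in(\rho(x),\alpha)$ and put $g=f^q$, with the lift $G=T^{-p}F^q$. Recurrent points of $f$ are recurrent for $g$. For $G$ the point $x$ has negative rotation number, and $\alpha$ becomes $\beta=q\alpha-p>0$.

Extend $f$ to the open annulus $S^1\times\R$, using on each added collar the product of the boundary map with the identity. This creates no pseudo-Anosov component, so the pseudo-Anosov values are unchanged. We regard the open annulus as a sphere minus two ends. The \emph{degree} of a loop is its class in the first homology of the annulus.

By \cite{BCL,L3} there are a closed set $X$, an isotopy from the identity to $g$ which fixes $X$ and lifts to an isotopy ending at $G$, and an oriented foliation $\cF$ of the complement $D$ of $X$, such that the path traced by each point of $D$ is homotopic in $D$ to a path positively transverse to $\cF$. Concatenating these paths along an orbit gives its \emph{trajectory}. It is defined up to equivalence, where two transverse paths are equivalent if they have lifts to the universal cover of $D$ meeting the same leaves. We use the following results of Le Calvez and Tal. All we need to know about $\cF$-transverse intersection is that it is a property of a pair of compact subpaths, up to equivalence.

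\begin{enumerate}[(T1)]
\item \cite{LT1} The trajectory of $z$ over a time interval $[a,b]$ is equivalent to a subpath of the trajectory over $[a-1,b+1]$ of every point near $z$.
\item \cite[Proposition 2]{LT1} If the full trajectory of a recurrent point has no $\cF$-transverse self-intersection, then the leaves that it meets fill an open annulus.
\item \cite[Theorem M]{LT2} Suppose a trajectory $\Gamma$ of duration $n$ has an $\cF$-transverse self-intersection at $\Gamma(s)=\Gamma(t)$, with $s<t$. Then $g^n$ has a fixed point whose trajectory of duration $n$ is freely homotopic in $D$ to the loop $\Gamma|_{[s,t]}$.
\end{enumerate}

We also use an elementary fact. \emph{Suppose a homeomorphism of a planar surface is isotopic to the identity and preserves a homotopically nontrivial open annulus $U$. Then the paths traced by points of $U$ are homotopic into $U$.} Indeed, the lift given by the isotopy commutes with the deck transformations. So it takes a lift of $U$ to a lift with the same stabilizer, and this is the same lift.

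\subsection{Mixed loops}
Call a transverse loop \emph{mixed} if it has positive degree and contains a subloop of negative degree.

\begin{lemma}\label{mixed}
A mixed loop is not freely homotopic in $D$ to a power of a simple loop.
\end{lemma}

\begin{proof}
Suppose the transverse loop $\Gamma$ is homotopic to $\Lambda^n$, where $\Lambda$ is simple of degree one and $n>0$. The winding number of $\Gamma$ is a bounded, locally constant function on its complement in the sphere. It changes by one, always in the same direction, each time a leaf crosses $\Gamma$. On the singular set, which consists of $X$ and the ends, it takes just two values, and they differ by $n$.

A half-leaf crosses $\Gamma$ only finitely often, so its limit set misses $\Gamma$. By the Poincar\'e--Bendixson Theorem, this limit set contains a singular point or is a closed leaf. In the second case it bounds a disk which misses $\Gamma$ and contains a singular point. So near each end of a leaf the winding number has one of the two values. Hence a leaf which meets $\Gamma$ is not closed, and meets it for exactly $n$ values of the parameter.

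Now lift $\Gamma$ to a loop $\hat\Gamma$ in the annular cover associated with $\Lambda$. The same argument shows that a lifted leaf which meets $\hat\Gamma$ does so $n$ times, and passes between the complementary components containing the two ends. It therefore accounts for all the crossings of its projection with $\Gamma$, and it projects injectively. So $\Gamma(s)=\Gamma(t)$ implies $\hat\Gamma(s)=\hat\Gamma(t)$. Thus each subloop lifts to a closed loop, which is crossed by such a leaf in the same direction as $\hat\Gamma$. Its degree is then positive, so $\Gamma$ is not mixed.
\end{proof}

\begin{lemma}\label{orbit}
Suppose $g$ has a periodic orbit $O$ with rotation number greater than $\beta$, and a closed trajectory of $O$ is freely homotopic in $D$ to a mixed loop $\Gamma$. Then $\alpha$ is a pseudo-Anosov value of $f$.
\end{lemma}

\begin{proof}
Choose a compact connected surface $N\subset D$ containing $\Gamma$, such that each complementary disk in the sphere contains an end or a point of $X$. The two ends are in different disks. Form $X'$ by choosing one point of $X$ in each disk that contains no end. Then $N$ is a deformation retract of the annulus minus $X'$. By Lemma~\ref{mixed}, $\Gamma$ is not homotopic there to a power of a simple loop.

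Let $Q$ be the $f$-orbit of $O\cup X'$, and take the Thurston--Nielsen form of $f$ relative to $Q$. The reducing curves of nonzero degree cut the annulus into invariant subannuli. If the one containing $O$ missed $X'$, the elementary fact above would make $\Gamma$ homotopic into it, which is impossible. So this subannulus contains both $O$ and a point of $X'$.

The subannulus consists of one separating component $\Sigma$ and some periodic disks. A point of $Q$ in one of these disks has the rotation number of the corresponding marked point. So the map induced on $\Sigma$ has the rotation number $p/q$ and also one greater than $\alpha$. It cannot have finite order. Hence it is pseudo-Anosov, with $\alpha$ in the interior of its rotation interval.
\end{proof}

A long return of $x$ close to itself has negative displacement. So by (T1) there are a loop $\Gamma_0$ of negative degree and a neighborhood $V$ of $x$, such that the trajectory of every point of $V$ contains $\Gamma_0$ up to equivalence. If $V_0$ is a small disk with a lift $\tilde V_0$, a \emph{return of type $(j,n)$} to $V_0$ is a point of $\tilde V_0$ whose image under $G^n$ lies in $T^j\tilde V_0$, with $n\geq1$.

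\begin{lemma}\label{key}
Let $z\in V$ be recurrent, with positive rotation number for $G$.
\begin{enumerate}[(a)]
\item The point $z$ lies in no $g$-invariant essential open annulus disjoint from $X$.
\item If $\alpha$ is not a pseudo-Anosov value, there are a disk $V_0\ni z$ and a constant $M$ such that every return to $V_0$ has $j-n\beta\leq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T1), a sufficiently long and close return of $g^{-2}(z)$ produces a loop in the trajectory of $z$ which has positive degree and contains $\Gamma_0$. By Lemma~\ref{mixed}, this loop is not homotopic into an annulus in $D$. Together with the elementary fact this gives (a).

By (T2) it also shows that the trajectory has a compact piece with an $\cF$-transverse self-intersection, say at parameters $s<t$. Since $z$ returns to $V$, we can prolong this piece to a compact piece $\Gamma_1$ which ends with a later copy of $\Gamma_0$. By (T1) there are $n_0$ and a disk $V_0\ni z$ such that the trajectory over $[-n_0,n_0]$ of each point of $V_0$ contains $\Gamma_1$.

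Consider a return with $j-n\beta>M$. If $M$ is large then so is $n$, and the trajectory over $[-n_0,n+n_0]$ contains two successive copies of $\Gamma_1$. It has an $\cF$-transverse self-intersection between the point $s$ of the first copy and the point $t$ of the second. The loop between these points contains $\Gamma_0$. Its degree is $j+j_0$, where $j_0$ is the degree of $\Gamma_1|_{[s,t]}$. For large $M$ this loop is mixed and $(j+j_0)/(n+2n_0)>\beta$. By (T3) and Lemma~\ref{orbit}, $\alpha$ is then a pseudo-Anosov value.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
By symmetry we may assume that the recurrent point $x$, with $\rho(x)<\alpha$, is a limit of recurrent points with rotation numbers greater than $\alpha$. Let $z\in V$ be one of them. Along the returns of $z$ to a small disk about itself, $j-n\beta\to\infty$. By Lemma~\ref{key}(b), $\alpha$ is a pseudo-Anosov value, and Proposition~\ref{stable} applies. \qed

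\begin{remark}\label{horseshoe}
By a rotational horseshoe we mean a compact set, invariant under a power of $f$, which factors onto a full shift in such a way that the displacement of an orbit is a sum of numbers attached to its symbols, up to a bounded error. Let $\alpha$ be interior to its rotation interval. Take a fully supported Bernoulli measure with rotation number greater than $\alpha$, and lift it to an ergodic measure. The support of the lift maps onto the shift, so it contains a recurrent point with rotation number less than $\alpha$. Thus $f$ is chaotic across $\alpha$.
\end{remark}

\subsection{Proof of Theorem~\ref{main3}}
Assume that $\alpha$ is not a pseudo-Anosov value. We must find the continuum in (a). It is enough to find a periodic continuum on which every point has rotation number $\alpha$. Such a continuum is essential, since a compact lift would give a rational rotation number. The components of its orbit are then ordered from bottom to top and are permuted cyclically, so there is only one. Recall also that if all ergodic measures on a compact invariant set have rotation number $\alpha$, then so do all of its points.

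Let $A^-$ and $A^+$ be the closures of the sets of recurrent points with rotation number less than and greater than $\alpha$. By the previous proof, $f$ is not chaotic across $\alpha$. So ergodic measures on $A^+$ have rotation number at least $\alpha$, and those on $A^-$ have rotation number at most $\alpha$. Since $\alpha\in\Int\rho(f)$, neither set is all of $A$. Put $A^0=A\setminus(A^-\cup A^+)$. Because the invariant measure has full support, each component of an invariant open set is periodic.

\emph{Case 1: $A^0$ is empty.} Take components $U^-$ of $A\setminus A^+$ and $U^+$ of $A\setminus A^-$. They are disjoint, and $\Fr U^-\subset A^-\cap A^+$. Let $U$ be the component of $A\setminus\Cl U^-$ which contains $U^+$. The continua $\Cl U$ and $A\setminus U$ cover the annulus. By the Mayer--Vietoris sequence, their intersection $\Fr U$ has one or two components. Each is a periodic continuum in $A^-\cap A^+$, where every point has rotation number $\alpha$.

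\emph{Case 2: $A^0$ is nonempty.} Almost every point of $A^0$ is recurrent with rotation number $\alpha$. We show that all ergodic measures on $\Cl A^0$ have rotation number $\alpha$. The closure of a component of $A^0$ is then the required continuum.

If not, there is a recurrent $x\in\Cl A^0$ with, say, $\rho(x)<\alpha$. Use the notation of Section~\ref{setup}. Choose a recurrent $z\in V\cap A^0\cap\Int A$ with rotation number $\beta$ for $G$. Take $M$ and a small open disk $V_0\subset A^0\cap\Int A$ as in Lemma~\ref{key}(b). By Atkinson's theorem \cite{At}, a cocycle with mean zero on almost every ergodic component is recurrent. So almost every point of $V_0$ has arbitrarily late returns with $|j-n\beta|\leq1$. A return of such a point with $j-n\beta<-M-1$ would be followed by one with $j-n\beta>M$. Returns of a given type form an open set, so we conclude that
\begin{equation}\label{bounded}
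|j-n\beta|\leq M+1\qquad\text{for every return to }V_0 .
\end{equation}

Let $U$ be the component of $\bigcup_{n\in\Z}g^n(V_0)$ which contains $z$. It is periodic. It contains an essential loop, since otherwise $\rho(z)$ would be rational. Disjoint such sets are ordered, so $U$ is $g$-invariant. The union of $U$ with all disks bounded by Jordan curves in $U$ is an invariant essential open annulus. By Lemma~\ref{key}(a) it meets $X$. So some Jordan curve in $U$ bounds a disk with a point of $X$ in its interior.

Let $\Delta$ be a lift of this disk. For each $n$, the disks $\Delta$ and $G^n\Delta$ share a fixed point of $G$. Neither lies in the interior of the other, because the measure is preserved. So their boundaries meet. The curve is covered by finitely many iterates of $V_0$, and hence there are returns to $V_0$ with $n\to\infty$ and $j$ bounded. Since $\beta>0$, this contradicts \eqref{bounded}. \qed

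\end{document}
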